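\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sE}{{\sf E}}
\newcommand{\ri}{{\rm i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nG}[1]{\|#1\|_G}
\newcommand{\hd}{\widehat{\delta}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\arctanh}{arctanh}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Reducing subspaces of a $J$-self-adjoint operator]
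{A short proof of the bounds on reducing subspaces\\
of a $J$-self-adjoint operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Albeverio, Motovilov, and Tretter proved five estimates of
Davis--Kahan type for the reducing subspaces of a $J$-self-adjoint
operator $L=A+V$, where $A$ is self-adjoint, diagonal, and possibly
unbounded, and $V$ is bounded and off-diagonal. We give a short proof
of all five in their full generality. In the inner product that makes
$L$ self-adjoint, the angular operator $K$ remains self-adjoint and
off-diagonal and keeps its norm. Each of the three a posteriori
estimates then follows in a few lines from one inequality for
$KL-LK$. No block diagonalization theorem, operator square root, or
polar decomposition is needed. The same inequality gives the optimal
form of the generic a posteriori estimate and extends the
$\tan2\Theta$ estimate to unbounded operators.
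\end{abstract}

\maketitle

\section{Introduction}
\label{SIntro}

Let $\fH=\fH_0\oplus\fH_1$ be an orthogonal sum of non-zero Hilbert
spaces, with orthogonal projections $P_0$ and $P_1$ onto the summands.
The involution $J=P_0-P_1$ defines the indefinite inner product
$[x,y]=(Jx,y)$. This note concerns the operator
\[
L=A+V,\qquad \Dom(L)=\Dom(A)=:\fD,
\]
where $A$ is self-adjoint, $V$ is bounded, and
\[
JA=AJ,\qquad JV=-VJ,\qquad (JV)^*=JV.
\]
Thus $JL$ is self-adjoint. The operator $A$ may be unbounded.

A closed subspace is \emph{uniformly positive} if
$[x,x]\ge\gamma\|x\|^2$ holds on it for some $\gamma>0$. Let $\fH_0'$
be maximal among such subspaces, and let $\fH_1'$ be its orthogonal
complement with respect to $[\cdot,\cdot]$. The subspace $\fH_0'$
\emph{reduces} $L$ if
\begin{equation}
\label{red}
\fD=(\fD\cap\fH_0')+(\fD\cap\fH_1')\quad\text{and}\quad
L(\fD\cap\fH_i')\subset\fH_i',\quad i=0,1
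\end{equation}
(see also Remark~\ref{Rred}). In this case we put
\[
A_i=A|_{\fH_i},\quad L_i=L|_{\fH_i'},\quad
\sigma_i=\spec(A_i),\quad \sigma_i'=\spec(L_i).
\]
The deviation of $\fH_i'$ from $\fH_i$ is measured by the operator
angle $\Theta_i$. This is the self-adjoint operator on $\fH_i$ with
$0\le\Theta_i\le\pi/2$ and $\cos^2\Theta_i=P_iP_i'|_{\fH_i}$, where
$P_i'$ is the orthogonal projection of $\fH$ onto $\fH_i'$.

For self-adjoint perturbations, the basic bounds on operator angles
are those of Davis and Kahan \cite{DK}. In the present setting,
Albeverio, Motovilov, and Shkalikov \cite{AMS} found a priori bounds,
which involve $\dist(\sigma_0,\sigma_1)$. Albeverio, Motovilov, and
Tretter \cite{AMT} then obtained bounds that involve the perturbed
spectra. Our purpose is to reprove their two main theorems. The first
contains the semi-a posteriori bounds.

\begin{theorem}[{\cite[Theorem 1.2]{AMT}}]
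\label{Tsemi}
Let $\fH_0'$ be maximal uniformly positive and reduce $L$. Let
$\delta_i:=\dist(\sigma_i,\sigma_{1-i}')>0$ for some $i\in\{0,1\}$.
Then the following hold for $j=0,1$.
\begin{enumerate}
\item[(i)] $\|\tan\Theta_j\|\le\dfrac{\pi}{2}\,\dfrac{\|V\|}{\delta_i}$.
\item[(ii)] If the convex hull of one of the sets $\sigma_i$,
$\sigma_{1-i}'$ does not meet the other set, then
\[
\|\tan\Theta_j\|\le\frac{\|V\|}{\delta_i}.
\]
\end{enumerate}
\end{theorem}

The second contains the completely a posteriori bounds.

\begin{theorem}[{\cite[Theorem 1.3]{AMT}}]
\label{Tpost}
Let $\fH_0'$ be maximal uniformly positive and reduce $L$. Let
$\hd:=\dist(\sigma_0',\sigma_1')>0$. Then the following hold for
$j=0,1$.
\begin{enumerate}
\item[(i)] $\|\tan\Theta_j\|\le\dfrac{\pi}{2}\,\dfrac{\|V\|}{\hd}$.
\item[(ii)] If, for some $i$, the set $\sigma_i'$ is bounded and
$\conv(\sigma_i')\cap\sigma_{1-i}'=\emptyset$, then
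\[
\|\tan\Theta_j\|\le\frac{\|V\|}{\sqrt{\hd^2+\|V\|^2}}.
\]
\item[(iii)] If $\sigma_0'$ and $\sigma_1'$ are bounded and
$\conv(\sigma_0')\cap\conv(\sigma_1')=\emptyset$, then
\[
\|\tan2\Theta_j\|\le\frac{2\|V\|}{\hd}.
\]
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the original one; the later
alternative proofs of related estimates in \cite{M,S} concern
self-adjoint perturbations. In \cite{AMT}, the subspace $\fH_0'$ is
written as the graph of a solution $K_0$ to a Riccati equation. The
block diagonalization theorem \cite[Theorem 5.2]{AMS} transfers $L_0$
and $L_1$ to self-adjoint operators on $\fH_0$ and $\fH_1$, by means
of the square roots of $I-K_0^*K_0$ and $I-K_0K_0^*$. The Riccati
equation is then converted into Sylvester equations containing these
roots. Parts (ii) and (iii) of Theorem~\ref{Tpost} each require, in
addition, the polar decomposition of $K_0$, separate arguments for the
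point and essential spectrum of $|K_0|$, and error estimates along a
singular sequence.

We leave $L$ in place and change the inner product instead, to the one
in which $L$ is self-adjoint and $\fH_0'\perp\fH_1'$. The Gram
operator of this inner product is a function of
\begin{equation}
\label{K}
K=\begin{pmatrix}0&K_0^*\\K_0&0\end{pmatrix}.
\end{equation}
Hence the \emph{same} operator $K$ is self-adjoint in both inner
products, has the same norm in both, and is off-diagonal for both
decompositions of $\fH$. Nothing has to be transferred. The identity
$KL-LK=(I+K)V(I-K)$ gives one inequality, \eqref{key} below, and
Theorem~\ref{Tpost} is read off from it. Theorem~\ref{Tsemi} does not
need even this identity.

Several ingredients are known. The second inner product is standard in
Krein space theory \cite{AI} and in the theory of
$\mathcal C$-symmetries, where $K$ is called the transition operator
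(see, e.g., \cite{KS}). The commutator identity is a rearrangement of
the Riccati equation and replaces \cite[Lemma 2.16]{AMT}. We settle
the domain question in it by a resolvent argument of the kind used by
Makarov, Schmitz, and Seelmann \cite{MSS}. Centering a gap at the
origin and testing on almost extremal vectors are devices also used in
\cite{DK,AMT}. As in \cite{AMT}, the constant $\pi/2$ comes from the
classical bound for Sylvester equations. We include its derivation
from a scalar theorem of Sz.-Nagy, which is the only result we use
without proof beyond basic spectral theory.

Section~\ref{SPre} recalls the two classical facts that we share with
\cite{AMT}. The proof proper consists of Section~\ref{SComm}, on the
commutator, and Section~\ref{SMain}, where both theorems are deduced.
Section~\ref{SRef} is a supplement: it sharpens
Theorem~\ref{Tpost}\,(i) and removes the boundedness hypothesis from
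Theorem~\ref{Tpost}\,(iii).

We write $\sE_M$ for the spectral measure of a self-adjoint operator
$M$, and $v=\|V\|$.

\section{Preliminaries}
\label{SPre}

The following is in force from now on.

\begin{hypothesis}
\label{Hyp}
The operators $J$, $A$, $V$, and $L$ are as in Section~\ref{SIntro},
and $\fH_0'$ is a maximal uniformly positive subspace that reduces $L$.
\end{hypothesis}

The first classical fact is the graph representation of $\fH_0'$ and
$\fH_1'$ (cf.\ \cite{AI,KMM}).

\begin{lemma}
\label{Lgraph}
There is a self-adjoint operator $K$ on $\fH$ with $JK=-KJ$ and
$\kappa:=\|K\|<1$ such that $\fH_i'=(I+K)\fH_i$, $i=0,1$. Moreover,
\begin{equation}
\label{angles}
\|\tan\Theta_i\|=\bigl\|K|_{\fH_i}\bigr\|=\kappa,\qquad
\|\tan2\Theta_i\|=\frac{2\kappa}{1-\kappa^2},\qquad i=0,1.
\end{equation}
\end{lemma}

\begin{proof}
Uniform positivity means that $\|P_1x\|\le q\|P_0x\|$ on $\fH_0'$ for
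some $q<1$. So $\fH_0'$ is the graph of an operator $K_0$ with
$\|K_0\|\le q$, acting from a closed subspace of $\fH_0$ to $\fH_1$.
By maximality that subspace is $\fH_0$, since otherwise $K_0$ could be
extended by zero. As $[u+K_0u,y]=(u,P_0y-K_0^*P_1y)$ for $u\in\fH_0$,
the subspace $\fH_1'$ is the graph of $K_0^*$. Define $K$ by
\eqref{K}. With $W=(I+K)|_{\fH_i}$ we have $P_i'=W(W^*W)^{-1}W^*$ and
$P_iW=I$. Hence $\cos^2\Theta_i=(W^*W)^{-1}=(I+K^2)^{-1}|_{\fH_i}$,
that is, $\tan^2\Theta_i=K^2|_{\fH_i}$. This gives \eqref{angles}.
\end{proof}

The second is the bound for Sylvester equations. Both the statement
and the method of proof come from \cite{DK} and \cite{BDM}.

\begin{lemma}
\label{LSyl}
Let $M$ and $N$ be self-adjoint operators on two Hilbert spaces, with
$\dist(\spec(M),\spec(N))\ge d>0$. Let $X$ and $Y$ be bounded
operators such that $X\Dom(M)\subset\Dom(N)$ and $XM-NX=Y$ on
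$\Dom(M)$. Then $d\|X\|\le c\|Y\|$ with $c=\pi/2$. If the convex hull
of one spectrum does not meet the other spectrum, one may take $c=1$.
\end{lemma}

\begin{proof}
Multiply the equation by $\sE_N([-n,n])$ on the left and by
$\sE_M([-n,n])$ on the right. These projections tend strongly to $I$,
so it suffices to treat bounded $M$ and $N$. By norm approximation we
may further replace their spectra by finite subsets.

For the second claim, take adjoints and shift both operators, if
necessary, so that $\|M\|\le r$ and $\|N^{-1}\|\le(r+d)^{-1}$ for some
$r\ge0$. Then $(r+d)\|X\|\le\|NX\|\le r\|X\|+\|Y\|$.

For the first claim, scale so that $d=1$. Let $f\in L^1(\bbR)$ satisfy
$\int_\bbR e^{-\ri\lambda t}f(t)\,dt=1/\lambda$ for all real $\lambda$
with $|\lambda|\ge1$. Then
$X=\int_\bbR e^{\ri tN}Ye^{-\ri tM}f(t)\,dt$, as one sees by placing
both sides between eigenprojections of $N$ and $M$. Thus
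$\|X\|\le\|f\|_{L^1}\|Y\|$. By the theorem of Sz.-Nagy \cite{N}, the
infimum of $\|f\|_{L^1}$ over all such $f$ is $\pi/2$.
\end{proof}

\begin{remark}
\label{Rred}
The hypothesis enters the proofs in \cite{AMT} in the following form:
$\fH_0'$ is invariant under $L$ and $K_0\Dom(A_0)\subset\Dom(A_1)$.
This also implies \eqref{red}. Indeed, $L_0$ is then similar to
$A_0+VK_0$, so $(L-\lambda)^{-1}$ and $(L-\bar\lambda)^{-1}$ preserve
$\fH_0'$ when $|\Imag\lambda|>v$. These resolvents are mutually
adjoint with respect to $[\cdot,\cdot]$, so they preserve $\fH_1'$ as
well. Since $\fH=\fH_0'\dotplus\fH_1'$, we obtain \eqref{red}.
\end{remark}

\section{A bound on the commutator with the angular operator}
\label{SComm}

The involution $J'=(I+K)J(I+K)^{-1}$ equals $I$ on $\fH_0'$ and $-I$
on $\fH_1'$. It anticommutes with $K$ and, by \eqref{red}, commutes
with $L$. The operator
\[
G=JJ'=(I-K)(I+K)^{-1}
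\]
is positive and boundedly invertible. Therefore
\[
\ip{x}{y}=(Gx,y)=[J'x,y]
\]
is an inner product whose norm $\nG{\cdot}$ is equivalent to
$\|\cdot\|$. The subspaces $\fH_0'$ and $\fH_1'$ are orthogonal in it,
and we regard them as Hilbert spaces with this inner product.

\begin{lemma}
\label{Lnew}
The operators $L$, $L_0$, $L_1$, and $K$ are self-adjoint with respect
to $\ip{\cdot}{\cdot}$. For $i=0,1$, the operator $K$ maps $\fH_i'$
into $\fH_{1-i}'$ with norm exactly $\kappa$.
\end{lemma}

\begin{proof}
We have $GL=JLJ'=L^*G$. So $L$ is self-adjoint in the new inner
product, and by \eqref{red} so are $L_0$ and $L_1$. The same holds for
$K$, because $GK=KG$. Hence $\nG{K}$ is the spectral radius of $K$,
which is $\kappa$. Since $J'K=-KJ'$, the operator $K$ consists of two
mutually adjoint off-diagonal blocks, and each has norm $\kappa$.
\end{proof}

As $A$ is diagonal and $V$ is off-diagonal for $\fH_0\oplus\fH_1$,
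\begin{equation}
\label{row}
P_iLx=AP_ix+VP_{1-i}x,\qquad x\in\fD,\quad i=0,1.
\end{equation}

\begin{lemma}
\label{Lkey}
Put $Y=(I+K)V(I-K)$. Then $K\fD\subset\fD$ and $KL-LK=Y$ on $\fD$. For
all $x,y\in\fH$,
\begin{equation}
\label{key}
|\ip{Yx}{y}|\le v\,\sqrt{\nG{x}^2-\nG{Kx}^2}\;\sqrt{\nG{y}^2-\nG{Ky}^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R=(I+K)^{-1}$. On $\fH_i'$ we have $P_i=R$ and $P_{1-i}=KR$. So
\eqref{red} and \eqref{row} give $R\fD\subset\fD$ and $RL=(A+VK)R$ on
$\fD$. For $|\Imag\lambda|>v$, both $L-\lambda$ and $A+VK-\lambda$ map
$\fD$ bijectively onto $\fH$, and
$R(L-\lambda)^{-1}=(A+VK-\lambda)^{-1}R$. Comparing ranges gives
$R\fD=\fD$. Thus $K\fD\subset\fD$ and $L(I+K)=(I+K)(A+VK)$ on $\fD$.
Subtracting this from $(I+K)L=(I+K)(A+V)$ yields $KL-LK=Y$.

Since $G(I+K)=I-K$, we have
\begin{gather*}
\ip{Yx}{y}=\bigl(V(I-K)x,(I-K)y\bigr),\\
\|(I-K)x\|^2=\ip{(I-K^2)x}{x}=\nG{x}^2-\nG{Kx}^2.
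\end{gather*}
Now \eqref{key} is the Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs of Theorems \ref{Tsemi} and \ref{Tpost}}
\label{SMain}

By \eqref{angles}, each of the five claims is a bound on $\kappa$.

\subsection{Semi-a posteriori bounds}
Here we use the $\sin\Theta$ argument of \cite{DK}, with the new norm
on the perturbed subspace.

\begin{proof}[Proof of Theorem \ref{Tsemi}]
Let $X$ be $P_i$ viewed as an operator from $(\fH_{1-i}',\nG{\cdot})$
to $(\fH_i,\|\cdot\|)$, and let $s$ be its norm. For $x\in\fH_{1-i}'$
with $\nG{x}^2=|[x,x]|=1$ we have
\[
\|P_{1-i}x\|^2=1+\|Xx\|^2,\qquad Xx=KP_{1-i}x.
\]
Since $P_{1-i}$ maps $\fH_{1-i}'$ onto $\fH_{1-i}$, it follows that
$\kappa=s/\sqrt{1+s^2}$. By \eqref{row},
$XL_{1-i}-A_iX=VP_{1-i}|_{\fH_{1-i}'}$ on $\Dom(L_{1-i})$, and the
right-hand side has norm at most $v\sqrt{1+s^2}$. Lemma~\ref{LSyl}
gives $\delta_is\le cv\sqrt{1+s^2}$. Hence $\kappa\le cv/\delta_i$,
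with $c=\pi/2$ in case (i) and $c=1$ in case (ii).
\end{proof}

\subsection{Completely a posteriori bounds}
We may add a real constant to $A$, and hence to $L$, without changing
$K$, $Y$, or $\hd$.

\begin{proof}[Proof of Theorem \ref{Tpost}]
(i) By \eqref{key}, $\nG{Y}\le v$. Lemma~\ref{LSyl} with $M=L_0$,
$N=L_1$, and $X=K|_{\fH_0'}$ gives $\hd\kappa\le\pi v/2$.

(ii) Shift $L$ so that $\conv(\sigma_i')=[-r,r]$. Then
$\fH_i'\subset\fD$, $\nG{L_i}=r$, and
$\nG{L_{1-i}^{-1}}\le(r+\hd)^{-1}$. For $x\in\fH_i'$ with $\nG{x}=1$
we have $Kx\in\fD\cap\fH_{1-i}'$, and \eqref{key} gives
\[
(r+\hd)\nG{Kx}\le\nG{LKx}\le\nG{KLx}+\nG{Yx}
\le r\kappa+v\sqrt{1-\nG{Kx}^2}.
\]
Letting $\nG{Kx}\to\kappa$, we get $\hd\kappa\le v\sqrt{1-\kappa^2}$,
that is, $\kappa^2\le v^2/(\hd^2+v^2)$.

(iii) For $x\in\fD$ we have $\ip{Yx}{J'x}=-2\Real\ip{J'Lx}{Kx}$,
because $J'$ commutes with $L$ and anticommutes with $K$. Thus
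\eqref{key} with $y=J'x$ reads
\begin{equation}
\label{diag}
2\,|\Real\ip{J'Lx}{Kx}|\le v\bigl(\nG{x}^2-\nG{Kx}^2\bigr).
\end{equation}
Shift $L$ so that $\sigma_0'$ and $\sigma_1'$ lie on opposite sides of
$(-\hd/2,\hd/2)$. Then $|\ip{J'Lx}{x}|\ge\hd/2$ whenever $\nG{x}=1$.
Since $K$ is similar to $-K$, we have $\kappa\in\spec(K)$. Choose
$x_n$ with $\nG{x_n}=1$ and $Kx_n-\kappa x_n\to0$, and insert them in
\eqref{diag}. As $L$ is bounded, in the limit we get
$\hd\kappa\le v(1-\kappa^2)$, that is,
$2\kappa/(1-\kappa^2)\le2v/\hd$.
\end{proof}

\section{Refinements of the a posteriori bounds}
\label{SRef}

Both theorems are now proved. We add two further consequences of
\eqref{key}.

\begin{theorem}
\label{Tref}
Let Assumption \ref{Hyp} hold and let $\hd>0$. Then
\begin{equation}
\label{tanh}
\|\tan\Theta_j\|\le\tanh\Bigl(\frac{\pi}{2}\,\frac{\|V\|}{\hd}\Bigr),
\qquad j=0,1.
\end{equation}
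Moreover, Theorem \ref{Tpost}\,{\rm(iii)} holds without the
boundedness hypothesis.
\end{theorem}

\begin{proof}
The operator $\Phi=\arctanh K=K+K^3/3+\cdots$ maps $\fH_0'$ into
$\fH_1'$ with norm $\arctanh\kappa$. Take commutators with $L$ term by
term. Since $L$ is closed, $\Phi\fD\subset\fD$, and $\Phi L-L\Phi$
agrees on $\fD$ with
\[
Z=\sum_{\substack{k,l\ge0\\k+l\text{ even}}}\frac{K^kYK^l}{k+l+1}
=\frac12\int_{-1}^1Q_sYQ_s\,ds,\qquad Q_s=(I-sK)^{-1}.
\]
We also have $\frac12\int_{-1}^1(I-K^2)Q_s^2\,ds=I$. Applying
\eqref{key} to $Q_sx$ and $Q_sy$, and then the Cauchy--Schwarz
inequality in $s$, we obtain $\nG{Z}\le v$. Lemma~\ref{LSyl} gives
$\hd\arctanh\kappa\le\pi v/2$, which is \eqref{tanh}.

Now let $\conv(\sigma_0')\cap\conv(\sigma_1')=\emptyset$. We use a
semigroup, as in Heinz's treatment \cite{H} of the Sylvester equation.
After the shift made in the proof of (iii), one of the operators
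$\pm J'L$, call it $M$, satisfies $M\ge\hd/2$ in the new inner
product. For $x\in\fD$ with $\nG{x}=1$ and $t\ge0$, put
$x_t=e^{-tM}x$ and $g(t)=\ip{Kx_t}{x_t}$. Then $\nG{x_t}\le1$,
$|g(t)|\le\nG{Kx_t}$, and $|g(t)|\le\kappa e^{-\hd t}$. Inequality
\eqref{diag}, whose proof did not use boundedness, gives
$|g'|\le v(1-g^2)$. Hence
\[
\arctanh g(0)-\arctanh\bigl(\kappa e^{-\hd t}\bigr)\le vt.
\]
Taking the supremum over $x$ replaces $g(0)$ by $\kappa$. Dividing by
$t$ and letting $t\downarrow0$ gives $\hd\kappa/(1-\kappa^2)\le v$.
\end{proof}

Equality in \eqref{tanh} occurs for every value of $\|V\|/\hd$. The
example uses the triangular wave, the classical extremal function for
Bohr's inequality (cf.\ \cite{N}).

\begin{example}
On $\fH=L^2(\bbR/2\pi\bbZ)$ let $(Jf)(t)=f(t+\pi)$ and
$A=-\ri\,d/dt$, so that $\sigma_0=2\bbZ$ and $\sigma_1=2\bbZ+1$. Given
$b\ge0$, let $\varphi$ be the $2\pi$-periodic function with
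$\varphi(t)=b(\pi/2-|t|)$ for $|t|\le\pi$. Then
$\varphi(t+\pi)=-\varphi(t)$. So multiplication by $\ri\varphi'$ is an
admissible perturbation $V$, with $\|V\|=b$ and
$L=e^{\varphi}Ae^{-\varphi}$. The subspaces
\[
\fH_i'=e^{\varphi}\fH_i=(I+\tanh\varphi)\fH_i,\qquad i=0,1,
\]
satisfy Assumption~\ref{Hyp}, with $K=\tanh\varphi$ and
$\sigma_i'=\sigma_i$. Thus $\hd=1$ and
$\|\tan\Theta_j\|=\tanh(\pi b/2)$. Since also $\delta_0=\delta_1=1$,
letting $b\to0$ shows that the constant $\pi/2$ cannot be lowered in
Theorem~\ref{Tsemi}\,(i) or Theorem~\ref{Tpost}\,(i).
\end{example}

\end{document}
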